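\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\R}{\mathbb R}
\newcommand{\tu}{\tilde U}
\newcommand{\tn}{\tilde n}
\newcommand{\tq}{\tilde q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title[Contraction for traveling waves of arbitrary strength]{Contraction for traveling waves of arbitrary strength in a hyperbolic-parabolic chemotaxis system, and the sharp range of the weighted contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}


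\begin{abstract}
We study large perturbations of traveling waves of a one-dimensional system derived from the Keller-Segel model with logarithmic sensitivity. For sufficiently weak waves without vacuum, Choi, Kang and Vasseur proved global existence in $H^1$ and the contraction of a weighted relative entropy up to a time-dependent shift. We prove global well-posedness and contraction for waves of any strength, with or without vacuum, and for all data of finite relative entropy. No weight is used, but the shift depends on space as well: each level of the wave moves by an explicit ordinary differential equation. We also determine, up to absolute constants, how strong a wave can be if the original weighted contraction is to hold. For the left state $(n_-,q_-)$, the threshold is of order $n_-/\log(2+|q_-|/\sqrt{n_-})$. Finally, we show that for some waves no weight at all gives a contraction up to a shift depending only on time.
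\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main theorems}

This paper concerns the system
\begin{equation}\label{nq}
\begin{aligned}
\pa_t n-\pa_x(nq)&=\nu\,\pa_{xx}n,\\
\pa_t q-\pa_x n&=0,\qquad x\in\R,\quad t>0,
\end{aligned}
\end{equation}
which comes from a model of chemotaxis (see Subsection \ref{sub_model}). We ask which of its traveling waves enjoy a contraction property under arbitrarily large perturbations. Except in Remark \ref{rem_nu}, we take $\nu=1$.

\subsection{Traveling waves of \eqref{nq}}
Let $n_->n_+\ge0$ and $\s>0$. Put $\eps:=n_--n_+$ and
\[
m(y):=\frac{(n_--y)(y-n_+)}{\s},\qquad \mathsf q(y):=\frac{n_-+n_+-y}{\s}-\s,\qquad G(z):=\frac1{1+e^{-z}}.
\]
Then $\hat U(t,x):=\tu(x-\s t)$ solves \eqref{nq}, where $\tu=(\tn,\tq)$ is given by
\begin{equation}\label{wave}
\tn(\xi)=n_--\eps G(\eps\xi/\s),\qquad \tq=\mathsf q(\tn).
\end{equation}
We have $\tn'=-m(\tn)$, and the end states are $(n_\pm,q_\pm)$ with $q_\pm=n_\mp/\s-\s$. Up to translation and the symmetry $(x,q)\mapsto(-x,-q)$, these are all the viscous shocks of \eqref{nq} (see \cite{WaHi,LiWa}).

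Li and Wang \cite{LiWa} proved their stability under small mean-zero perturbations when $n_+>0$. Under the mean-zero condition, the vacuum case $n_+=0$ was treated in \cite{JLW}, and discontinuous data were treated in \cite{PeWa}. Arbitrarily large perturbations without this condition were studied by Choi, Kang, Kwon and Vasseur \cite{CKKV} and by Choi, Kang and Vasseur \cite{CKV}. They use the relative entropy
\[
\eta(U_1|U_2):=\frac{|q_1-q_2|^2}{2}+\Pi(n_1|n_2),\qquad \Pi(n_1|n_2):=n_1\log\frac{n_1}{n_2}-n_1+n_2,
\]
and the weights
\begin{equation}\label{weight}
a_\lambda:=1+\frac\lambda\eps(n_--\tn).
\end{equation}
By \cite[Theorem 1.1]{CKV}, for each $(n_-,q_-)$ there is a small, non-explicit $\kappa<\min\{n_-/15,1/8\}$ with the following property. If $\eps<\kappa$ and $\eps/\sqrt\kappa<\lambda<\sqrt\kappa$, then every $H^1$ perturbation with positive density generates a global solution, and its relative entropy with weight $a_\lambda$ contracts up to a time-dependent shift. The extension to strong waves and to $n_+=0$ is left open there.

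\subsection{Global existence and contraction around all waves}
We work in the space $Z:=(L^1(\R)+L^2(\R))\times L^2(\R)$. Let $\cX_T$ be the space of $(\phi,\psi)\in C([0,T];Z)$ for which
\[
\|(\phi,\psi)\|_{\cX_T}:=\sup_{0<t\le T}\Big(\|(\phi,\psi)(t)\|_Z+t^{1/4}\|\phi(t)\|_{L^2}+t^{1/2}\|\phi(t)\|_{L^\infty}\Big)<\infty .
\]
A \emph{solution} on $[0,T]$ is a distributional solution $U=(n,q)$ with $U-\hat U\in\cX_T$. It is \emph{strong} if $U-\hat U\in C([0,T];H^1)$ and $n-\hat n\in L^2(0,T;H^2)$.

For a non-increasing, absolutely continuous $y:\R\to(n_+,n_-)$, we set
\begin{equation}\label{defP}
\cP(y):=\frac1\s\int_\R\Pi\big(-y'\,\big|\,m(y)\big)\,dx\ \ge0.
\end{equation}
This vanishes exactly when $y$ is a translate of $\tn$. For $\delta\ge0$, we write
\[
\eta_\delta(U_1|U_2):=\tfrac12|q_1-q_2|^2+\Pi(n_1+\delta|n_2+\delta).
\]

\begin{theorem}\label{thm1}
Let $n_->n_+\ge0$ and $\s>0$ be arbitrary, and let $\tu$ be the wave \eqref{wave}. Let $U_0=(n_0,q_0)$ satisfy $n_0\ge0$ and $U_0-\tu\in Z$. The latter holds whenever
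\[
E_0:=\int_\R\eta(U_0|\tu)\,dx<\infty .
\]
{\bf (i) Global existence:} There is a unique global solution $U$ with datum $U_0$. It satisfies $n\ge0$ and depends continuously on $U_0$. If $U_0-\tu\in H^1$, it is strong. If
\begin{equation}\label{regular}
U_0-\tu\in H^1(\R),\qquad n_0>0,\qquad n_+>0,
\end{equation}
then also $1/n\in L^\infty((0,T)\times\R)$ for all $T>0$.

\smallskip\noindent
{\bf (ii) Contraction:} If $E_0<\infty$, there is a continuous function $\bar n:[0,\infty)\times\R\to(n_+,n_-)$, non-increasing and absolutely continuous in $x$, which solves
\begin{equation}\label{transport}
\pa_t\bar n+\s\frac n{\bar n}\,\pa_x\bar n=0,\qquad \bar n(0,\cdot)=\tn,
\end{equation}
and such that $\bar U:=(\bar n,\mathsf q(\bar n))$ satisfies, for all $t\ge0$,
\begin{equation}\label{contraction}
\int_\R\eta(U(t)|\bar U(t))\,dx+\cP(\bar n(t))
+\int_0^t\!\!\int_\R\Big(4\bar n\Big|\pa_x\sqrt{\frac n{\bar n}}\Big|^2+\s|\pa_x\bar n|\Big(\frac n{\bar n}-1\Big)^2\Big)dx\,d\tau\le E_0 .
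\end{equation}
Under \eqref{regular}, equality holds.

\smallskip\noindent
{\bf (iii) Uniform stability up to a translation:} If $E_0<\infty$, there is $h\in H^1_{loc}([0,\infty))$ with $h(0)=0$ and $\int_0^\infty|\dot h-\s|^2dt\le\s E_0/\eps$ such that
\begin{equation}\label{rigid}
\sup_{t\ge0}\int_\R\eta_\delta\big(U(t,x+h(t))\,|\,\tu(x)\big)\,dx\le512\Big(1+\frac{\s^2}{n_++\delta}\Big)E_0
\end{equation}
for every $\delta\ge0$ with $n_++\delta>0$.
\end{theorem}

The proof is given in Section \ref{sec_thm1}.

\begin{remark}
Since $\bar n$ takes values in $(n_+,n_-)$, we can write $\bar U(t,x)=\tu(x-h(t,x))$. So \eqref{contraction} is a contraction, without weight, up to a shift that depends on $t$ and $x$. The term $\cP$ controls the dependence on $x$.
\end{remark}

\begin{remark}\label{rem_nu}
The scaling $(t,x)\mapsto(\nu t,\nu x)$ gives the theorem for every $\nu>0$. Part (iii) is unchanged, so it is uniform in the viscosity.
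\end{remark}

\subsection{The range of the weighted contraction}
Our second theorem shows that the dependence of the shift on $x$ cannot be traded for a weight. Let $n_+>0$. A \emph{weight} is a positive function $a\in C^1(\R)$ such that $a$, $1/a$ and $a'$ are bounded. We call it \emph{contractive} if, for all $U_0$ satisfying \eqref{regular} and all $t\ge0$,
\[
\inf_{h\in\R}\int_\R a(x)\,\eta\big(U(t,x+h)|\tu(x)\big)\,dx\le\int_\R a\,\eta(U_0|\tu)\,dx .
\]
No regularity of the shift is required in this definition.

\begin{theorem}\label{thm2}
There are absolute constants $c_0,C_0>0$ such that the following holds for all $n_->n_+>0$ and $\s>0$, with $\Lambda:=1+|\log(\s^2/n_-)|$.

\smallskip\noindent
{\bf (i) Below the threshold:} Let $\eps\Lambda/(c_0n_-)\le\lambda\le c_0$. For each $U_0$ satisfying \eqref{regular}, there is a Lipschitz function $h\in C^1([0,\infty))$ with $h(0)=0$ such that
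\[
\frac d{dt}\int_\R a_\lambda\,\eta\big(U(t,\cdot+h(t))|\tu\big)\,dx
+c_0\int_\R a_\lambda\, n(t,\cdot+h(t))\Big|\pa_x\log\frac{n(t,\cdot+h(t))}{\tn}\Big|^2dx\le0 .
\]
{\bf (ii) Above the threshold:} If $\eps\Lambda\ge C_0n_-$, then $a_\lambda$ is not contractive for any $\lambda\ge0$.

\smallskip\noindent
{\bf (iii) General weights:} There is $q_*=q_*(n_-,n_+)$ such that no weight is contractive if $q_-\ge q_*$.
\end{theorem}

The proof is given in Section \ref{sec_thm2}.

\begin{remark}
Fix $(n_-,q_-)$. Let $\kappa_*\le n_-$ be the largest number such that every wave with $\eps<\kappa_*$ has a contractive weight of the form \eqref{weight}. Since $q_-=n_+/\s-\s$, the number $\Lambda$ is comparable to $\log(2+|q_-|/\sqrt{n_-})$ when $\eps\le n_-/2$. Hence, with absolute constants,
\[
\frac{c\,n_-}{\log(2+|q_-|/\sqrt{n_-})}\le\kappa_*\le\frac{C\,n_-}{\log(2+|q_-|/\sqrt{n_-})}.
\]
If all weights are allowed, the threshold still tends to zero as $q_-\to+\infty$, by (iii). We do not determine its order in that case.
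\end{remark}

The closest work to Theorem \ref{thm1} (ii)--(iii) is that of Mei and Yuan \cite{MeYu} on strong shocks of the barotropic Navier-Stokes equations. They let the levels of the wave move separately, penalize the deformation by a functional of the form \eqref{defP}, and compare the deformed wave with a translate. We use these ideas as well. In \cite{MeYu} the entropy is weighted, the deformed wave is a minimizer, and the solutions stay away from vacuum. Here there is no weight, the deformed wave solves \eqref{transport}, and vacuum is allowed. Shifts depending on space were used earlier for scalar equations in \cite{KVW}.

Concerning Theorem \ref{thm2}, Blochas and Cheng \cite{BlCh} showed that the weighted contraction can fail for large shocks of scalar laws and of the Navier-Stokes equations. There the shift is Lipschitz and the shape of the weight is fixed in advance. In (iii), the weight may depend on the wave in any way.

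\subsection{Ideas of Proof}
When $U$ is compared with a translate of $\tu$, the relative entropy identity contains the term $(\tn'/\tn)(n-\tn)(q-\tq)$, and there is no dissipation in $q$ to absorb it. The weight in \cite{CKKV} supplies such a dissipation. Instead, we move the level $\bar n=y$ with speed $\s n/y$. Then
\[
\pa_t(q-\mathsf q(\bar n))=\bar n\,\pa_x(n/\bar n),
\]
and $q$ disappears from the identity. One term without a sign remains, and it equals $-\frac d{dt}\cP(\bar n)$. We do this computation with $n+\delta$ in place of $n$. The choice $\delta=1$ gives a bound in $Z$, where the system is locally well-posed, and $\delta\to0$ gives \eqref{contraction}.

A weight $a$ creates the cubic term $-\int a'\,\Pi(n|\tn)(q-\tq)$. This grows like $n\log n$, whereas the diffusion grows only like $n$. The logarithm in Theorem \ref{thm2} comes from this mismatch. For (i), we control the cubic term by Lemma \ref{lem_GN}, and then expand as in \cite{KV,CKKV}. For (ii) and (iii), we use a tall bump of density that is pushed toward larger values of the weight.

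\subsection{The chemotaxis model}\label{sub_model}
Cells of density $n$ that consume a non-diffusing chemical of concentration $c$, and move up the gradient of $\log c$, are described by
\[
\pa_tn-\nu\pa_{xx}n=-\pa_x(n\,\pa_x\log c),\qquad \pa_tc=-cn .
\]
Setting $q=-\pa_x\log c$ gives \eqref{nq}. The waves with $n_+=0$ describe the invasion of a region without cells. See \cite{CKV,JLW} for the application to angiogenesis.

\section{Preliminaries}
Throughout, $g:=G'=G(1-G)$ and $H(r):=r\log r-r+1$, so that $\Pi(a|b)=bH(a/b)$. Integrals without limits are taken over $\R$.

\subsection{Useful inequalities}
For $a,\delta\ge0$ and $b,c>0$, we have
\begin{equation}\label{Pi}
\Pi(a+\delta|b+\delta)\le\Pi(a|b),\quad\ \ \Pi(a|b)\ge(\sqrt a-\sqrt b)^2,\quad\ \ \Pi(a|c)\le2\Pi(a|b)+\frac{(b-c)^2}c .
\end{equation}
The first follows by differentiating in $\delta$, and the second from $\log(a/b)\ge2(1-\sqrt{b/a})$. For the third, put $s=\log(b/c)$, and combine $\Pi(a|c)=\Pi(a|b)+\Pi(b|c)+(a-b)s$ with Young's inequality $(a-b)s\le\Pi(a|b)+b(e^s-1-s)$. The second inequality implies
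\begin{equation}\label{PiZ}
\min\{|a-b|,|a-b|^2\}\le C(n_-)\,\Pi(a|b)\qquad\text{for }0<b\le n_-+1 .
\end{equation}
In particular, $E_0<\infty$ implies $U_0-\tu\in Z$.

\subsection{Distance from a deformed wave to a translate}
Let $X:\R\to\R$ be an increasing $C^1$ diffeomorphism with $X'$ and $1/X'$ bounded, and let $y:=\tn\circ X^{-1}$. Then $-y'(X(\xi))=m(\tn(\xi))/X'(\xi)$, and a change of variables gives
\begin{equation}\label{PLag}
\cP(y)=\frac1\s\int m(\tn)\,(X'-1-\log X')\,d\xi .
\end{equation}
The next lemma is proved in Appendix \ref{app_rigid}.

\begin{lemma}\label{lem_rigid}
With $h:=\eps^{-1}\int m(\tn(\xi))(X(\xi)-\xi)\,d\xi$, we have
\[
\int|y(x)-\tn(x-h)|^2dx\le512\,\s^2\,\cP(y).
\]
\end{lemma}

\subsection{Two functional inequalities}
These are needed only for Theorem \ref{thm2} (i).

\begin{lemma}\label{lem_GN}
Let $r>0$ with $0\ne r-1\in H^1(\R)$. Write $H=H(r)$ and
\[
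S:=\int gH,\qquad \Gamma:=\frac1S\int gH^2,\qquad D:=\int\frac{r_z^2}r .
\]
Then $\Gamma\le C\big(S+D\log(2+\Gamma)\big)$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
Choose $z_0\in[-1,1]$ at which $H\le CS$, and let $T:=\int g|(H^2)_z|$. If $w$ lies between $z_0$ and $z$, then $g(z)\le Cg(w)$. Also, the integral of $g$ over the half-line that starts at $w$ and points away from $z_0$ is at most $Cg(w)$. Integrating $(H^2)_z$ from $z_0$, we therefore get
\[
\int gH^2+\sup gH^2\le C(S^2+T).
\]
Since $r\log^2r\le CH\log(2+H)$, the Cauchy-Schwarz inequality gives
\[
T^2\le CD\,\big(\sup gH^2\big)\int gH\log(2+H)\le CD\,(S^2+T)\,S\log(2+\Gamma).
\]
The last step uses Jensen's inequality for the probability density $gH/S$. Hence $S^2+T\le C(S^2+DS\log(2+\Gamma))$, and we divide by $S$.
\end{proof}

The following nonlinear Poincar\'e inequality is due to Kang and Vasseur. We state it in the variable $z$ instead of $G(z)\in(0,1)$, and drop one favorable term.

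\begin{lemma}[{\cite[Proposition 3.3]{KV}}]\label{lem_KV}
For each $C_1>0$ there is $\delta_1>0$ such that, whenever $\int gw^2\le C_1$ and $w_z\in L^2(\R)$,
\[
\int gw^2+\frac23\int gw^3-\int w_z^2\le-\delta_1\int(gw^2+w_z^2)+\frac1{\delta_1}\Big(\int g(w^2+2w)\Big)^2 .
\]
\end{lemma}

\section{Proof of Theorem \ref{thm1}}\label{sec_thm1}

\subsection{Local existence in $Z$}
The following is proved in Appendix \ref{app_local}.

\begin{proposition}\label{prop_local}
If $U_0-\tu\in Z$, there is a solution on a time interval whose length depends only on the wave and on a bound for $\|U_0-\tu\|_Z$. Solutions are unique. Moreover, let $U$ be a solution on $[0,T]$.

(a) If $U_0^k-U_0\to0$ in $Z$, then for large $k$ the solutions $U^k$ exist on $[0,T]$, and $U^k-U\to0$ in $\cX_T$.

(b) If $U_0-\tu\in H^1$, then $U$ is strong. If also $n_0\ge0$, then $n\ge0$. Under \eqref{regular}, $\inf_{[0,T]\times\R}n>0$.
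\end{proposition}

\subsection{Proposition \ref{prop_main}: the entropy identity}
Let $U$ be a strong solution on $[0,T]$ with $n\ge0$. Let $0<\delta\le1$; if $\inf n>0$, we also allow $\delta=0$. We define $X(t,\xi)$ by
\begin{equation}\label{flow}
\pa_tX=\s\,\frac{n(t,X)+\delta}{\tn(\xi)+\delta},\qquad X(0,\xi)=\xi .
\end{equation}

\begin{proposition}\label{prop_main}
Each $X(t,\cdot)$ is an increasing $C^1$ diffeomorphism of $\R$, with $X_\xi$ and $1/X_\xi$ bounded. Define $y$ by $y(t,X(t,\xi))=\tn(\xi)$, and put
\[
\omega:=-y_x,\qquad r:=\frac{n+\delta}{y+\delta},\qquad \bar U:=(y,\mathsf q(y)),
\]
\[
\cE_\delta:=\int\eta_\delta(U|\bar U)\,dx+\cP(y),\qquad
\cD_\delta:=\int\Big((y+\delta)\frac{r_x^2}r+\s\omega(r-1)^2\Big)dx .
\]
Then $y_t=\s r\omega$, and for $t\in[0,T]$,
\begin{equation}\label{gronwall}
\cE_\delta(t)+\Big(1-\frac{\sqrt\delta}2\Big)\int_0^t\cD_\delta\,d\tau\le e^{\sqrt\delta\,t}\Big(\int\eta_\delta(U_0|\tu)\,dx+C\sqrt\delta\,t\Big),
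\end{equation}
where $C$ depends only on the wave. If $\delta=0$, equality holds.
\end{proposition}

We prove this in Section \ref{sec_prop}. Let $h(t)$ be the number that Lemma \ref{lem_rigid} associates with $X(t,\cdot)$. Then $h(0)=0$. Since $\int\omega\,dx=\eps$,
\begin{equation}\label{hdot}
\dot h-\s=\frac\s\eps\int\omega(r-1)\,dx,\qquad\text{and so}\qquad|\dot h-\s|^2\le\frac\s\eps\cD_\delta .
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}\

{\bf Step 1 (Approximation of the data).}
Let $\phi_0:=n_0-\tn$. The truncations $\min\{\phi_0,k\}\mathbf 1_{[-k,k]}$ belong to $L^2$ and converge to $\phi_0$ in $L^1+L^2$. They keep the density non-negative and do not increase the relative entropy. An $L^2$ perturbation with non-negative density is an $L^2$ limit of $H^1$ perturbations with non-negative density: mollify, and take the positive part of the density. For fixed $\delta>0$, the functional $\int\eta_\delta(\cdot|\tu)$ is continuous on $\tu+L^2$. Using \eqref{Pi}, we thus find data $U_0^k$ such that, with $\delta_k:=1/k$,
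\begin{equation}\label{approx}
U_0^k-\tu\in H^1,\quad n_0^k\ge0,\quad \|U_0^k-U_0\|_Z\to0,\quad \limsup_{k\to\infty}\int\eta_{\delta_k}(U_0^k|\tu)\le E_0 .
\end{equation}
By Proposition \ref{prop_local}, $n\ge0$ as long as $U$ exists.

{\bf Step 2 (Global existence).}
Suppose first that $U_0-\tu\in H^1$, and take $\delta=1$ in Proposition \ref{prop_main}. By \eqref{Pi}, $\int\eta_1(U_0|\tu)\le\|U_0-\tu\|_{L^2}^2$. We write
\[
U-\hat U=(U-\bar U)+\big(\bar U-\tu(\cdot-h)\big)+\big(\tu(\cdot-h)-\tu(\cdot-\s t)\big).
\]
In view of \eqref{gronwall}, the three terms are bounded in $Z$ by \eqref{PiZ}, Lemma \ref{lem_rigid} and \eqref{hdot}, respectively. So, for $t\le T$ in the interval of existence,
\[
\|U(t)-\hat U(t)\|_Z\le C\big(T,\|U_0-\tu\|_{L^2}\big).
\]
By Proposition \ref{prop_local} (a), this bound extends to $L^2$ perturbations, whose solutions are therefore global. A perturbation in $Z$ belongs to $L^2$ at every positive time, so its solution is global too. The remaining claims in (i) are contained in Proposition \ref{prop_local}.

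{\bf Step 3 (Contraction).}
Under \eqref{regular}, part (ii) is Proposition \ref{prop_main} with $\delta=0$ and $\bar n=y$. In general, we apply that proposition to $U^k$ and $\delta_k$ from \eqref{approx}, and obtain $X^k,y^k,\omega^k,r^k,h^k$. Fix $T>0$. We have $n^k\le Ct^{-1/2}$ on $(0,T]\times\R$, so \eqref{flow} gives $\xi\le X^k(t,\xi)\le\xi+C/\tn(\xi)$. Hence
\begin{equation}\label{trap}
y^k(t,x)\ge\tn(x)\ \text{ for all }x,\qquad y^k(t,x)\le\tn(\xi)\ \text{ for }x\ge\xi+C/\tn(\xi).
\end{equation}
Since $m$ and $\cP(y^k(t))$ are bounded, so is $\int\omega^k\log^+\omega^k\,dx$. Thus the functions $\omega^k(t)$ are uniformly integrable, and the $y^k(t)$ have a common modulus of continuity. For $|x|\le R$, we have $0\le y^k_t\le C_Rt^{-1/2}\omega^k$ by \eqref{trap}. So $t\mapsto y^k(t)$ is equicontinuous in $L^1(-R,R)$. Together, these facts show that $(y^k)$ is equicontinuous on compact sets.

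Along a subsequence, $y^k\to\bar n$ locally uniformly on $[0,\infty)\times\R$, and $n_+<\bar n<n_-$ by \eqref{trap}. Moreover, $\omega^k\rightharpoonup-\pa_x\bar n$ weakly in $L^1_{loc}$, both at each time and in space-time. Also $r^k\to n/\bar n$ locally uniformly on $(0,\infty)\times\R$. This gives \eqref{transport}.

We now pass to the limit in \eqref{gronwall}. All integrands are non-negative, so it suffices to argue on compact sets. For $\eta_{\delta_k}$ we use Fatou's lemma. For $\cP$ we use the weak lower semicontinuity given by the convexity of $\Pi$. The term $\omega^k(r^k-1)^2$ converges weakly. Finally, $\pa_x\sqrt{r^k}\rightharpoonup\pa_x\sqrt{n/\bar n}$ in $L^2_{loc}$, which handles the term $4(y^k+\delta_k)|\pa_x\sqrt{r^k}|^2$. This proves \eqref{contraction}.

{\bf Step 4 (Translations).}
By \eqref{hdot} and \eqref{gronwall}, a further subsequence of $h^k$ converges locally uniformly to some $h$ with $h(0)=0$ and $\int_0^\infty|\dot h-\s|^2\le\s E_0/\eps$. Lemma \ref{lem_rigid}, \eqref{gronwall} and Fatou's lemma give
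\[
\int\eta(U|\bar U)\,dx+\frac1{512\,\s^2}\int|\bar n-\tn(\cdot-h)|^2dx\le E_0 .
\]
By \eqref{Pi},
\[
\eta_\delta\big(U|\tu(\cdot-h)\big)\le2\eta(U|\bar U)+\Big(\frac1{\s^2}+\frac1{n_++\delta}\Big)|\bar n-\tn(\cdot-h)|^2 .
\]
These two inequalities imply \eqref{rigid}. \qed

\section{Proof of Proposition \ref{prop_main}}\label{sec_prop}

\subsection{The flow}
The function $n$ is bounded and continuous, and $n_x\in L^2(0,T;C_b(\R))$. So \eqref{flow} has a unique solution, it is $C^1$, and $X-\xi$ is bounded. Moreover,
\[
\pa_tX_\xi=\frac{\s n_x(t,X)}{\tn+\delta}X_\xi+\s\frac{(n(t,X)+\delta)\,m(\tn)}{(\tn+\delta)^2}.
\]
The last term is bounded and non-negative, so $X_\xi$ lies between two positive constants. Hence $y$ is $C^1$ and $y_t=\s r\omega$. The functions $\omega$, $m(y)$ and $y-\tn$ decay exponentially in $x$. The function $r$ lies between two positive constants, $r-1\in L^\infty(0,T;H^1)$, and $U-\bar U\in H^1(0,T;L^2)\cap L^\infty(0,T;H^1)$. This justifies the computations below for a.e.\ $t$.

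\subsection{Evolution of $\cP$}
We have $\pa_tX_\xi=\s r_x(t,X)X_\xi$ and $\omega(t,X)=m(\tn)/X_\xi$. Therefore \eqref{PLag} gives
\begin{equation}\label{dP}
\frac d{dt}\cP(y)=\int m(\tn)\Big(1-\frac1{X_\xi}\Big)r_x(t,X)X_\xi\,d\xi=\int(m(y)-\omega)\,r_x\,dx .
\end{equation}

\subsection{Evolution of the relative entropy}
Put $Y:=y+\delta$, $\bar q:=\mathsf q(y)$ and $p:=q-\bar q$. Then
\[
n_x=Yr_x-r\omega,\qquad \bar q_x=\omega/\s,\qquad \bar q_t=-r\omega,\qquad p_t=Yr_x .
\]
Consequently,
\begin{equation}\label{deta}
\pa_t\,\eta_\delta(U|\bar U)=(\log r)(n_x+nq)_x-\s\omega r(r-1)+pYr_x .
\end{equation}
Using $n=rY-\delta=ry+\delta(r-1)$, we split the flux as
\[
n_x+nq=(n_x+np)+r\,y\bar q+\delta(r-1)\bar q .
\]
For the first part, an integration by parts gives
\[
\int(\log r)(n_x+np)_x=-\int Y\frac{r_x^2}r+\int\omega r_x-\int pYr_x+\delta\int p\frac{r_x}r .
\]
For the second part, we use the two identities
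\[
(\log r)(ry\bar q)_x=(y\bar qH(r))_x+(r-1)(y\bar q)_x,\qquad y\bar q=m(y)-\s y+\frac{n_-n_+}\s .
\]
They give
\[
\int(\log r)(ry\bar q)_x=-\int m(y)r_x+\s\int\omega(r-1).
\]
For the third part,
\[
\delta\int(\log r)((r-1)\bar q)_x=-\delta\int\bar q\,(r-1-\log r)_x=\frac\delta\s\int\omega(r-1-\log r).
\]
We insert these into \eqref{deta} and add \eqref{dP}. The terms $pYr_x$, $\omega r_x$ and $m(y)r_x$ cancel, and we are left with
\begin{equation}\label{identity}
\frac d{dt}\cE_\delta+\cD_\delta=\delta\int p\frac{r_x}r\,dx+\frac\delta\s\int\omega(r-1-\log r)\,dx .
\end{equation}

\subsection{Conclusion}
Since $\cP(\tn)=0$, the identity \eqref{identity} proves the proposition for $\delta=0$. Let $0<\delta\le1$. From $rY\ge\delta$ and $r\ge\delta/(n_-+\delta)$, we get
\begin{align*}
\delta\frac{|pr_x|}r&\le\frac{\sqrt\delta}2\,Y\frac{r_x^2}r+\frac{\sqrt\delta}2\,p^2,\\
\frac\delta\s(r-1-\log r)&\le\frac{\sqrt\delta}2\,\s(r-1)^2+\frac{\delta^{3/2}}{2\s^3}+\frac\delta\s\log\Big(1+\frac{n_-}\delta\Big).
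\end{align*}
Thus $\frac d{dt}\cE_\delta+(1-\sqrt\delta/2)\cD_\delta\le\sqrt\delta(\cE_\delta+C)$, and Gr\"onwall's inequality gives \eqref{gronwall}. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec_thm2}

\subsection{Normalization}
Put $\gamma:=\eps/n_-\in(0,1)$ and $\mu:=\s^2/n_-$, so that $\Lambda=1+|\log\mu|$. We use the space variable $z=\eps(x-\s t)/\s$ and the unknown $v=\s(q+\s)/n_-$. We rename $\eps t$ as $t$, $n/n_-$ as $n$, and $(n,v)$ as $U$. The system becomes
\[
\mu\,n_t=(\gamma n_z+nv)_z,\qquad v_t=(v+n)_z .
\]
The wave is now $\tu=(N,V)=(1-\gamma G,\,1-\gamma+\gamma G)$, and it satisfies $\gamma N'+NV=1-\gamma$. The weight \eqref{weight} is $1+\lambda G$. The relative entropy is a constant multiple of $\eta^\mu(U|\tu):=\mu\Pi(n|N)+\frac12|v-V|^2$. Until Subsection \ref{sub_iii}, the letters $c$ and $C$ denote positive absolute constants.

We call $U$ \emph{admissible} if $U-\tu\in H^1$ and $n>0$. We then write $r:=n/N$, $H:=H(r)$ and $p:=v-V$. For any function $f$, let $f^h:=f(\cdot+h)$. Given a weight $a$, define
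\begin{align}
E(U)&:=\int a\,\eta^\mu(U|\tu),\notag\\
\cY(U)&:=-\int a'\Big(\mu NH+\frac{p^2}2\Big)-\gamma\int ag\big(\mu(r-1)-p\big),\label{defY}\\
\cR(U)&:=-\int(a\log r)_z\,(\gamma n_z+nv-1+\gamma)+\int ap\,(v+n)_z .\label{R1}
\end{align}
These functionals are continuous for the $H^1$ topology. If $U(t)$ is a solution with admissible datum, then, as in \cite[Lemma 2.3]{CKKV},
\[
\pa_hE(U(t)^h)=\cY(U(t)^h),\qquad \pa_tE(U(t)^h)=\cR(U(t)^h).
\]
We have $\gamma n_z+nv-1+\gamma=\gamma Nr_z+(1-\gamma)(r-1)+Nrp$ and $(v+n)_z=(p+N(r-1))_z$. Integrating by parts, we find
\begin{equation}\label{R2}
\cR(U)=-\gamma\int aN\frac{r_z^2}r-\int a'\Big(\gamma NH_z+(1-\gamma)H+Np\,r\log r+\frac{p^2}2\Big)-\gamma\int ag(r-1)p .
\end{equation}
For $a=1+\lambda G$ with $\lambda>0$, one more integration by parts gives
\begin{equation}\label{R3}
\cR(U)=-\gamma\int aN\frac{r_z^2}r-\lambda\int g\Big(NHp+B_1(r-1)p+B_2H+\frac{p^2}2\Big),
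\end{equation}
where $B_1:=N+\gamma a/\lambda$ and $B_2:=N\big(V-\gamma(1-2G)\big)$.

\subsection{Proof of (i)}
Let $a=1+\lambda G$ and $s:=\gamma/\lambda$. The hypothesis reads $\lambda\le c_0$ and $s\Lambda\le c_0$. Note that
\[
N=1+O(\lambda s),\qquad B_1=1+s+O(\lambda s),\qquad B_2=1+O(\lambda s).
\]
We use $S,\Gamma,D$ from Lemma \ref{lem_GN}, and we put $P:=\int gp^2$ and $\hat\cY:=\cY/(\lambda s^2(1+\mu))$. Since $|r-1|\le C(\sqrt H+H)$, formula \eqref{R3} gives, for small $c_0$,
\begin{equation}\label{crude}
\cR/\lambda\le-\tfrac12(S+P+sD)+C\sqrt{SP}\,(1+\sqrt\Gamma).
\end{equation}
(If $r\equiv1$, we set $\Gamma=0$.)

\begin{proposition}\label{prop_w}
If $c_0$ is small enough, there is an absolute $c_1\in(0,\frac14]$ such that
\[
\cR+c_1\gamma D\le C\lambda s^3\hat\cY^2\qquad\text{for all admissible $U$ with }|\hat\cY|\le1 .
\]
\end{proposition}

\begin{proof}
We may assume that $\cR\ge-\gamma D/4$.

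{\bf Step 1 (Size of $S$ and $P$).}
By \eqref{defY},
\[
\mu S+P\le C(1+\mu)s^2+Cs\mu(\sqrt S+S)+Cs\sqrt P .
\]
So $\mu S+P\le C(1+\mu)s^2$. In particular, $\min\{S,P\}\le Cs^2$. With $\Sigma:=S+P+sD$, we obtain
\begin{equation}\label{SP}
SP\le Ce^\Lambda s^4\qquad\text{and}\qquad SP\le Cs^2\Sigma .
\end{equation}
Let $L:=\log(2+\Gamma)$. From \eqref{crude} and Lemma \ref{lem_GN},
\begin{equation}\label{two}
\Sigma\le C\sqrt{SP}\,(1+\sqrt\Gamma),\qquad \Gamma\le CL\Sigma/s .
\end{equation}
The first bound in \eqref{SP} now gives $\Gamma\le CLe^{\Lambda/2}(1+\sqrt\Gamma)$, and hence $L\le C\Lambda$. The second one then gives
\[
\Sigma\le Cs\sqrt\Sigma+C\sqrt{s\Lambda}\,\Sigma .
\]
Since $s\Lambda\le c_0$, we conclude that $\Sigma\le Cs^2$. By \eqref{two}, $\Gamma\le Cs\Lambda\le C$. Lemma \ref{lem_GN} then yields $\Gamma\le C(s^2+D)$.

{\bf Step 2 (Size of $D$).}
Let $\pi:=p+NH+B_1(r-1)$, and let $\|\cdot\|$ be the norm of $L^2(g\,dz)$. Completing the square in \eqref{R3},
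\begin{equation}\label{square}
\frac\cR\lambda=-\frac12\|\pi\|^2+\int g\Psi-s\int aN\frac{r_z^2}r,\qquad\Psi:=\frac12\big(NH+B_1(r-1)\big)^2-B_2H .
\end{equation}
Since $(r-1)^2\le2H+C(H^{3/2}+H^2)$, we have $\Psi\le C(sH+H^{3/2}+H^2)$. Therefore
\[
sD\le CS(s+\sqrt\Gamma+\Gamma)\le Cs^2(s+\sqrt D),
\]
which gives $D\le Cs^2$.

{\bf Step 3 (Expansion).}
Put $u:=2(\sqrt r-1)$, $w:=u/s$ and $\Delta:=\int(gw^2+w_z^2)$. We have $u^2\le4H$ and $\int u_z^2=D$. So $\Delta\le C_1$ for an absolute constant $C_1$. Since $|w(z)|\le C\sqrt{\Delta(1+|z|)}$, we get $\int g|w|^k\le C\Delta$ for $2\le k\le6$.

For all $u>-2$, we have $r-1=u+u^2/4$ and
\[
H=\frac{u^2}2+O(|u|^3),\qquad H=\frac{u^2}2+\frac{u^3}{12}+O(u^4).
\]
Hence
\[
\Psi=su^2+\frac23u^3+O\big((\lambda+s)su^2+s|u|^3+u^4+u^6\big),
\]
and \eqref{square} becomes
\[
\frac\cR{\lambda s^3}=-\frac{\|\pi\|^2}{2s^3}+\int gw^2+\frac23\int gw^3-\int w_z^2+O\big((\lambda+s)\Delta\big).
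\]
Next, $\|p+u\|\le\|\pi\|+Cs^2\sqrt\Delta$ and $\|p-u\|\le Cs$. We use this to replace $p$ by $-u$ in \eqref{defY}, and get
\[
-2\hat\cY=\int g(w^2+2w)+O\Big(\frac{\|\pi\|}s+(\lambda+s)\sqrt\Delta\Big).
\]
By Lemma \ref{lem_KV}, with an absolute $\delta_1>0$,
\[
\frac\cR{\lambda s^3}\le-\frac{\|\pi\|^2}{2s^3}-\delta_1\Delta+C\Big(\hat\cY^2+\frac{\|\pi\|^2}{s^2}+(\lambda+s)\Delta\Big)\le-\frac{\delta_1}2\Delta+C\hat\cY^2,
\]
provided that $c_0$ is small. As $\lambda s^3\Delta\ge\gamma D$, the proposition follows.
\end{proof}

Let $\mathcal B:=(\cR+c_1\gamma D)_+$. Define $\mathcal V:=-\mathcal B/\cY$ if $\cY\ne0$, and $\mathcal V:=0$ otherwise. By Proposition \ref{prop_w}, $\mathcal V$ is continuous, $\mathcal V\cY=-\mathcal B$, and $|\mathcal V|\le C_{\lambda,\gamma,\mu}(1+\mathcal B)$. Lemma \ref{lem_GN} implies $\Gamma\le C(1+S+D^{3/2})$. So \eqref{crude} shows that $\mathcal B$, and hence $\mathcal V$, is bounded on each set where $E$ is bounded.

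Peano's theorem gives a local $C^1$ solution of $\dot h=\mathcal V(U(t)^h)$ with $h(0)=0$. Along it,
\[
\frac d{dt}E(U(t)^{h(t)})=\cR-\mathcal B\le-c_1\gamma D\le-\frac{c_1}2\,\gamma\int aN\frac{r_z^2}r .
\]
Thus $E$ and $\dot h$ stay bounded, and $h$ extends to all times. In the original variables this is (i), once $c_0\le c_1/2$. \qed

\subsection{Necessary conditions on a weight}
Fix $\chi_0\in C^\infty_c(\R)$ that is positive on $(-1,1)$ and zero elsewhere.

\begin{lemma}\label{lem_nec}
Let $a$ be a contractive weight, and put $b:=a'/a$.

(a) For each admissible $U$, some minimizer of $h\mapsto E(U^h)$ satisfies $\cR(U^h)\le0$.

(b) We have $b\ge0$. Moreover, one of the two functions $\chi=\chi_0(\cdot\pm2)$ satisfies
\[
\int b\chi^2\ge c\gamma\qquad\text{and}\qquad\int b^2\chi^2\le C\gamma^{-2}.
\]
\end{lemma}

\begin{proof}
(a) Let $U(t)$ be the solution with datum $U$. As $|h|\to\infty$, we have $E(U(t)^h)\to\infty$ uniformly for $t\le1$. So minimizers $h_t$ exist and are bounded. Contractivity, applied to a minimizing translate of $U$, gives
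\[
E(U(t)^{h_t})\le\min_hE(U^h)\le E(U^{h_t}).
\]
Hence $\frac1t\int_0^t\cR(U(\tau)^{h_t})\,d\tau\le0$. Any limit point of $h_t$ as $t\to0$ has the required properties.

(b) Putting $r=1+\phi$ in \eqref{R2}, we find that the quadratic part of $\cR$ is
\[
Q(\phi,p):=-\gamma\int aN\phi_z^2-\int a'\Big(\gamma N\phi\phi_z+\frac{1-\gamma}2\phi^2+N\phi p+\frac{p^2}2\Big)-\gamma\int ag\phi p .
\]
We claim that $Q$ cannot be positive on two pairs in $C^1_c$ with disjoint supports. Otherwise, some linear combination $(\phi,p)$ has $Q>0$ and makes $W:=(N\phi,p)$ orthogonal to $\tu'$ for the Hessian of $E$ at $\tu$. Apply (a) to $U_\theta:=\tu+\theta W$, and call the minimizer $h_\theta$. We have $E(U_\theta)=O(\theta^2)$, and $\|V^h-V\|_{L^2}$ is at least a fixed multiple of $\min\{|h|,1\}$. So $h_\theta=O(\theta)$. If $h_\theta/\theta\to l$ along a sequence $\theta\to0$, then
\[
(U_\theta^{h_\theta}-\tu)/\theta\to W+l\tu'\quad\text{in }H^1.
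\]
The inequality $E(U_\theta^{h_\theta})\le E(U_\theta)$ and the orthogonality force $l=0$. Thus $Q(\phi,p)=\lim\theta^{-2}\cR(U_\theta^{h_\theta})\le0$, a contradiction. This proves the claim.

Taking $\phi=0$ in the claim shows that $a'\ge0$. Next, for $\phi=\chi/\sqrt a$ and $p=-k\phi$,
\[
Q=\int\Big(-\gamma N\chi_z^2+\Big[\frac\gamma4Nb^2+k(Nb+\gamma g)-\frac{1-\gamma+k^2}2\,b\Big]\chi^2\Big).
\]
For one of the two choices of $\chi$, this is non-positive for all $k\ge0$. Since $N\ge c$ and $g\ge c$ on the support of $\chi$, we get
\[
c\gamma\int b^2\chi^2+c\gamma k\le C\gamma+(1+k^2)\int b\chi^2 .
\]
A large absolute $k$ gives the first bound. The choice $k=0$ and the Cauchy-Schwarz inequality give the second.
\end{proof}

\subsection{Proof of (ii)}
Suppose that $a=1+\lambda G$ is contractive and $\gamma\Lambda\ge C_0$. By Lemma \ref{lem_nec} (b), $\gamma\le C\lambda$. Let $M:=\max\{\mu,1/\mu\}=e^{\Lambda-1}$, and define $A$ by $A\log A=M$. If $C_0$ is large, then $A$ is large and $\log A\ge\Lambda/4$.

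Let $K\ge1$ be chosen later. With a small absolute constant $c_2$, define $\beta$ by
\begin{equation}\label{beta}
\lambda\beta\,(\mu M+K^2)=c_2(1+\mu)\gamma^2 .
\end{equation}
Then $\lambda\beta\le c_2\gamma^2$ and $\beta\le Cc_2$. On $I:=\{|z-\log\beta|\le3\}$, both $G$ and $g$ are comparable to $\beta$, while $N\ge1/2$ and $a\le2$. Fix a smooth function with values in $[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Let $\rho$ be its translate centered at $\log\beta$, and set
\[
U:=(N+A\rho^2,\ V-K\rho^2).
\]

We first locate the minimizers of $h\mapsto E(U^h)$. We have
\[
\eta^\mu(U^h|\tu)=\eta^\mu(U^h|\tu^h)+\eta^\mu(\tu^h|\tu)+(\rho^h)^2\Big(\mu A\log\frac{N^h}N-K(V^h-V)\Big).
\]
On the support of $\rho^h$, we have $\log(N^h/N)\ge-C\gamma\beta$ and $V^h-V\le C\gamma\beta$. Also $a\ge1$ and $\gamma a\le C\lambda$ on $\R$, while $a\le1+C\lambda\beta$ on $I$. So, for $|h|\ge1$,
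\[
E(U^h)-E(U)\ge c(1+\mu)\gamma^2-C\lambda\beta(\mu M+K^2)>0
\]
if $c_2$ is small. Thus every minimizer satisfies $|h|\le1$.

Let $|h|\le1$. By \eqref{R1}, $\cR(\tu^h)=0$. The integrands in \eqref{R3} for $U^h$ and for $\tu^h$ agree outside $I$. On $I$, the one for $\tu^h$ is $O(\lambda\beta+\gamma)$. For $U^h$, we have on $I$
\[
r=A(\rho^h)^2/N+O(1),\qquad p=-K(\rho^h)^2+O(1),\qquad r_z^2/r\le CA,
\]
as well as $0\le B_1\le C$ and $|B_2|\le C$. Moreover, $H\le CM$ on $I$, and $H\ge cM$ where $\rho^h=1$. Therefore, with absolute constants $c_3\le1\le C_3$,
\[
\cR(U^h)\ge\lambda\beta\big(c_3KM-C_3M-C_3K^2\big)-C\gamma A .
\]
We take $K=4C_3/c_3$ if $\mu<1$, and $K=c_3M/(4C_3)$ if $\mu>1$. For large $C_0$, the expression in parentheses is at least $c_3KM/2$ in both cases. In both cases, \eqref{beta} gives $\lambda\beta K\ge c\gamma^2$. Hence
\[
\cR(U^h)\ge\gamma A\,(c\gamma\log A-C)>0
\]
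for large $C_0$. This contradicts Lemma \ref{lem_nec} (a). \qed

\subsection{Proof of (iii)}\label{sub_iii}
Now $\gamma$ is fixed, and $q_-\to+\infty$ means $\mu\to0$. Suppose that there are contractive weights $a_j$ for a sequence $\mu_j\to0$.

{\bf Step 1 (A limiting weight).}
Along a subsequence, Lemma \ref{lem_nec} (b) holds with the same $\chi$ for all $j$. Let $I:=\{\chi>0\}$, and normalize $a_j$ to equal $1$ at the center of $I$. Along a further subsequence, $\chi a_j'/a_j$ converges weakly in $L^2$, and $a_j\to a$ locally uniformly in $I$. The limit $a\in H^1_{loc}(I)$ is positive and non-decreasing. It is not constant, because $\int\chi^2a'/a\ge c\gamma$.

{\bf Step 2 (Tall bumps).}
Let $I_0\subset I_1\subset I$ be compact intervals, with $I_0$ in the interior of $I_1$. Constants may now depend on these intervals, on $a$ and on $\gamma$. Let $\rho\ge0$ and $p$ be smooth and supported in $I_0$, with $\|p\|_{L^2}$ small enough. We claim that there is $h$ with $|h|\le C\|p\|_{L^2}$ such that
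\begin{equation}\label{limit}
\int_{I_1}a\,(V^h-V+p^h)^2\le\int ap^2,\qquad\int a'(z-h)\big(\gamma\rho_z+(V+p)\rho\big)\,dz\ge0 .
\end{equation}

Indeed, apply Lemma \ref{lem_nec} (a) to $a_j$ and $U=(N+A\rho,V+p)$, and call the minimizer $h_j$. Comparing with $h=0$ gives
\[
\int_{I_1}a_j(V^{h_j}-V+p^{h_j})^2\le\int a_jp^2+O(\mu_j).
\]
Since $\|V^h-V\|_{L^2(I_1)}\ge c\min\{|h|,1\}$, a subsequence of $h_j$ converges to some $h_A$ with $|h_A|\le C\|p\|_{L^2}$. This $h_A$ satisfies the first inequality in \eqref{limit}, and the shifted supports lie inside $I_1$.

Put $f:=\gamma\rho_z+(V+p)\rho$. For this $U$, the flux $\gamma n_z+nv-1+\gamma$ equals $Af+Np$. We integrate by parts in \eqref{R1} and let $j\to\infty$. This gives
\[
\int a(z-h_A)\Big[(Af+Np)_z\log\frac{N+A\rho}{N^{-h_A}}+(V+p-V^{-h_A})(p+A\rho)_z\Big]dz\le0 .
\]
We divide by $A\log A$, and let $A\to\infty$ along a sequence for which $h_A\to h$. Since $f_z=0$ a.e.\ on $\{\rho=0\}$, dominated convergence gives $\int a(z-h)f_z\,dz\le0$. The claim follows.

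{\bf Step 3 (Contradiction).}
First take $p=0$, so that $h=0$. As $\rho$ and $I_0$ are arbitrary, \eqref{limit} says that $a'\exp(-\gamma^{-1}\int_0^zV)$ is non-increasing on $I$, after a change on a null set. Thus $a'$ is locally bounded and differentiable a.e. Choose a point $z_0$ of differentiability with $a'(z_0)>0$, and choose $I_0$ around $z_0$.

Fix $k>0$ and a non-negative $\rho_0\in C_c^\infty(\R)$ with $\rho_0\neq0$. For small $\theta>0$, take $\rho=\rho_0((z-z_0)/\theta)$ and $p=-k\rho$. Since $a$ is Lipschitz on $I_1$, expanding the first inequality in \eqref{limit} gives
\[
ch^2\le C|h|\big(\|p\|_{L^1}+\|p\|_{L^2}^2\big).
\]
So $|h|\le C_k\theta$. On the support of $\rho$, we therefore have
\[
a'(z-h)=a'(z_0)+a''(z_0)(z-z_0-h)+o(\theta).
\]
We divide the second inequality in \eqref{limit} by $\theta$ and let $\theta\to0$. The result is
\[
\big(V(z_0)a'(z_0)-\gamma a''(z_0)\big)\int\rho_0\ \ge\ k\,a'(z_0)\int\rho_0^2 .
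\]
This is false for large $k$. \qed

\appendix

\section{Proof of Lemma \ref{lem_rigid}}\label{app_rigid}
We replace $X$ by $X-h$ and measure lengths in units of $\s/\eps$. Put $w:=X-\xi$ and $F:=G\circ X^{-1}$. Then $\int gw=0$, and by \eqref{PLag} we have to show that
\[
\int(F-G)^2dx\le512\,B,\qquad B:=\int g\,\big(w'-\log(1+w')\big)\,d\xi .
\]
We use a standard argument for measures with exponential tails (cf.\ \cite{BoHo}). Let $\Theta(s)=s^2$ for $|s|\le1$, and $\Theta(s)=2|s|-1$ otherwise. This function is convex, and
\[
\Theta(u+s)\le2\Theta(u)+2\Theta(s),\qquad|\Theta'(u)s|\le\tfrac14\Theta(u)+4\Theta(s).
\]
Also, $\Theta(s)\le4(s-\log(1+s))$ for $s>-1$.

Let $u:=w-w(0)$. We integrate by parts on each half-line and use $\min\{G,1-G\}\le2g$. This gives
\[
\int g\Theta(u)\le2\int g|\Theta'(u)w'|\le\frac12\int g\Theta(u)+8\int g\Theta(w').
\]
So $\int g\Theta(u)\le64B$. Since $w=u-\int gu$, Jensen's inequality gives $\int g\Theta(w)\le256B$. Finally, by Fubini's theorem,
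\[
\int(F-G)^2dx=2\int g(\xi)\int_\xi^{X(\xi)}\big(G(x)-G(\xi)\big)\,dx\,d\xi .
\]
The inner integral is at most $\min\{w^2,|w|\}\le\Theta(w)$. \qed

\section{Proof of Proposition \ref{prop_local}}\label{app_local}

{\bf Step 1 (Fixed point).}
Let $(\phi,\psi):=U-\hat U$ and $F:=\phi\psi+\hat q\phi+\hat n\psi$. The system reads $\phi_t=\phi_{xx}+F_x$ and $\psi_t=\phi_x$. Let $S(t)$ be the heat semigroup. In $\cX_T$, the Cauchy problem is equivalent to
\begin{align*}
\phi(t)&=S(t)\phi_0+\int_0^t\pa_xS(t-\tau)F(\tau)\,d\tau,\\
\psi(t)&=\psi_0+\int_0^t\pa_xS(\tau)\phi_0\,d\tau+\int_0^t\big(S(t-\tau)-\mathrm{Id}\big)F(\tau)\,d\tau .
\end{align*}
The operator $\pa_xS(t)$ has norm at most $Ct^{-1/2}$ on $L^1$ and on $L^2$. Its norm is at most $Ct^{-3/4}$ from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$.

Let $T\le1$. The terms without $F$ have $\cX_T$-norm at most $C\|(\phi_0,\psi_0)\|_Z$. If $\|(\phi,\psi)\|_{\cX_T}\le K$, then
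\[
t^{1/4}\|F(t)\|_{L^1+L^2}+t^{1/2}\|F(t)\|_{L^2}\le C(K+K^2).
\]
So the terms with $F$ have $\cX_T$-norm at most $CT^{1/4}(K+K^2)$. In the same way, they are Lipschitz on this ball with constant $CT^{1/4}(1+K)$. The contraction principle gives existence, uniqueness and Lipschitz dependence for a short time. The constants do not depend on the starting time. Iterating on overlapping intervals gives uniqueness in general, and (a).

{\bf Step 2 (Regularity).}
For $T\le1$, the energy estimate for the linear system is
\[
\|(\phi,\psi)\|_{C([0,T];H^1)}+\|\phi\|_{L^2(0,T;H^2)}\le C\big(\|(\phi_0,\psi_0)\|_{H^1}+\|F\|_{L^2(0,T;H^1)}\big).
\]
As $H^1(\R)$ is an algebra, $H^1$ data have a strong solution for a time depending on their norm. It coincides with $U$. Consequently $\|\phi\|_{L^2\cap L^\infty}$ and $\|\psi\|_{L^2}$ are bounded on the whole interval $[0,T]$ where $U$ is given. With $C$ depending on these bounds, and as long as $U$ is strong,
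\[
\|F_x\|_{L^2}\le C\big(1+\|\phi_x\|_{L^2}^{1/2}\|\phi_{xx}\|_{L^2}^{1/2}+\|\phi_x\|_{L^2}+\|\psi_x\|_{L^2}\big).
\]
Hence
\[
\frac d{dt}\|(\phi_x,\psi_x)\|_{L^2}^2+\|\phi_{xx}\|_{L^2}^2\le C\big(1+\|(\phi_x,\psi_x)\|_{L^2}^2\big),
\]
and $U$ is strong on $[0,T]$.

{\bf Step 3 (Positivity).}
Let $n_0\ge0$. The negative part $n^-$ satisfies $n^-\le|\phi|$, so it belongs to $H^1$. Testing the equation with it gives
\[
\frac d{dt}\|n^-\|_{L^2}^2\le\frac12\|q\|_{L^\infty}^2\|n^-\|_{L^2}^2 .
\]
Thus $n\ge0$.

Now assume \eqref{regular}. The function $n$ is a continuous, non-negative solution of $n_t=(n_x+qn)_x$ with $q$ bounded. By the parabolic Harnack inequality \cite{ArSe}, if it vanishes at one point at a time $t_0>0$, then it vanishes on $(0,t_0)\times\R$. This is impossible, so $n>0$. The trajectory of $\phi$ is compact in $H^1$. Hence $n\to n_\pm>0$ as $x\to\pm\infty$, uniformly on $[0,T]$, and $\inf n>0$. \qed

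\end{document}
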